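\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\elic}{elic}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\argmax}{arg\,max}
\title{The Elicitation Complexity of a Polynomial Statistic\\
Is Its Number of Essential Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Jia recently proved that an identifiable report which uniquely minimizes an
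expected loss needs $n$ coordinates to determine the $n$th central moment.
We determine the elicitation complexity of every polynomial, and every entire
function, of finitely many expectations. It equals the least number of linear
forms on which the function depends. The lower bound holds for identifiable
reports, for continuous reports, for lower semicontinuous losses with unique
minimizers, and for all convex losses, with ties allowed. It yields the exact
complexity of all cumulants, all mixed central moments and all expectations of
$U$-statistics. It shows that kurtosis needs four continuous coordinates. It
also makes the gap between identification and elicitation infinite: two
equations identify the mean and the mean absolute deviation, but the latter has
infinite elicitation complexity. The main step is a rigidity theorem for the
affine pieces of an arbitrary convex function.
\end{abstract}

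\section{Introduction}

\subsection{Setting}
Let $\cP$ be a convex set of probability measures on a measurable space $\cY$,
and let $T$ be a function on $\cP$. ``Integrable'' means integrable under every
$P\in\cP$. A \emph{$d$-dimensional scheme} for $T$ consists of a report set
$R\subseteq\R^d$, a loss $L:R\times\cY\to\R$ with each $L(r,\cdot)$ integrable,
and an arbitrary link $\psi$. Writing $L(r,P)=\E_PL(r,Y)$, we require for every
$P\in\cP$ that
\[
 \Gamma(P):=\argmin_{r\in R}L(r,P)\neq\emptyset,
 \qquad \psi(r)=T(P)\quad\text{for all }r\in\Gamma(P).
\]
Some restriction is needed, since one real number can encode a distribution
\cite{FK21}. Call a scheme \emph{admissible} if it has \emph{at least one} of
the following properties.
\begin{itemize}
\item[(I)] \emph{Identifiable.} For each $P\in\cP$ there are $r\in R$ and an
integrable $V:\cY\to\R^d$ such that $\E_PV=0$, and $r\in\Gamma(Q)$ for every
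$Q\in\cP$ with $\E_QV=0$.
\item[(C)] \emph{Continuous.} $\Gamma$ has a selection which, on the mixtures
of any finitely many members of $\cP$, is continuous in the mixture weights.
\item[(S)] \emph{Semicontinuous.} $R$ is $\sigma$-compact, each $L(\cdot,P)$ is
lower semicontinuous, and minimizers are unique.
\item[(X)] \emph{Convex.} $R$ is convex and each $L(\cdot,y)$ is convex.
\end{itemize}
Only (S) asks for unique minimizers. Identifiability in the sense of
\cite{FK21,Jia} implies (I).

For an integrable $\phi:\cY\to\R^d$, the loss $|r|^2-2r\cdot\phi(y)$ on
$R=\R^d$ has the unique minimizer $\E_P\phi$. Call a scheme with such a loss
\emph{linear}. Linear schemes have all four properties and are identifiable in
the usual sense. We write $\elic(T)=\rho$ if every admissible scheme has
$d\ge\rho$ and some linear scheme has $d=\rho$. The complexity is then $\rho$
in each of the four classes. We write $\elic(T)=\infty$ if there is no
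admissible scheme.

\subsection{Previous results}
Frongillo and Kash \cite{FK15} conjectured that the central moment
$\mu_n=\E(Y-\E Y)^n$ has identifiable elicitation complexity $n$. Jia
\cite{Jia} proved this for schemes with unique minimizers. Two equations
identify $(\E Y,\mu_n)$, so this gives a gap of at least $n-2$ between
identification and elicitation. Jia obtained the same bound for the
standardized moments $s_n=\mu_n/\mu_2^{n/2}$, $n\ge3$. Identifiability can be
replaced there by requiring the loss and report map to be $C^1$, or to be
definable in an o-minimal structure. To my knowledge these are the best results
to date for these statistics.

The paper \cite{Jia} explicitly leaves out two cases. One is losses with
nonunique minimizers. The other is the formulation of Lambert, Pennock and
Shoham \cite{LPS}, with continuous, separately elicitable coordinates. As
recounted in \cite{Jia}, they place the complexity of kurtosis between three
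and four, and conjecture four.

Two general methods are also known. Frongillo and Kash \cite{FK21} give tight
bounds for Bayes risks, which include strictly concave functions of
expectations. For convex losses, Finocchiaro, Frongillo and Waggoner
\cite{FFW}, building on \cite{AA,RA}, show that the level sets of $T$ must
contain flats of codimension at most $d$. For $\mu_n$ this criterion cannot
give more than $d\ge2$.

\subsection{New results}
Call $F:\R^N\to\R^l$ \emph{entire} if it extends holomorphically to $\C^N$.
Polynomial maps are the main example. Put
\[
 \Inv F=\{v\in\R^N:\partial_vF\equiv0\},\qquad \ess F=N-\dim\Inv F .
\]
Thus $\ess F$, the \emph{number of essential variables}, is the least number of
linear forms through which $F$ factors. For a polynomial it is computed by
linear algebra.

\begin{theorem}\label{thm:main}
Let $\phi:\cY\to\R^N$ be integrable, and suppose that $\{\E_P\phi:P\in\cP\}$
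has nonempty interior. If $F$ is entire and $T(P)=F(\E_P\phi)$, then
\[
 \elic(T)=\ess F .
\]
More generally, let $x\mapsto P_x$ be an affine map from a nonempty open convex
set $U\subseteq\R^N$ into $\cP$, and suppose that $T(P_x)=F(x)$ with $F$
entire. Then every admissible scheme for $T$ has $d\ge\ess F$.
\end{theorem}

So for these statistics no admissible scheme saves even one coordinate over
reporting expectations. The main theorem of \cite{Jia} is the case $T=\mu_n$,
class (I), with unique minimizers.

Theorem~\ref{thm:main} rests on a statement in convex geometry. Given a convex
function $f$, call a segment \emph{flat} if $f$ is affine on it, and put
\[
 K(x)=\{v:[x-\varepsilon v,\,x+\varepsilon v]\text{ is flat for some }
 \varepsilon>0\}.
\]

\begin{theorem}\label{thm:geo}
Let $f$ be a finite convex function on a nonempty open convex set
$U\subseteq\R^N$. Let $F$ be entire and constant on every flat segment. Then
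$K(x)\subseteq\Inv F$ for all $x$ in a dense $G_\delta$ subset of $U$.
\end{theorem}

When minimizers are unique, we get a conclusion that does not need
admissibility. A generic report reveals every essential variable.

\begin{theorem}\label{thm:reveal}
Let $T(P_x)=F(x)$ be as in the second part of Theorem~\ref{thm:main}. For any
scheme with unique minimizers, there is a dense $G_\delta$ set of $x\in U$ such
that $\Gamma(P_z)=\Gamma(P_x)$ implies $z-x\in\Inv F$.
\end{theorem}

In (a) and (b) below, we assume that the raw moments involved are integrable
and that their joint range over $\cP$ has nonempty interior.

\begin{corollary}\label{cor:ex}
\leavevmode
\begin{itemize}
\item[(a)] Let $Y\in\R^s$, and let $\alpha$ be a multi-index with all
$\alpha_i\ge1$ and $|\alpha|\ge2$. The mixed central moment
$\mu_\alpha=\E(Y-\E Y)^\alpha$ and the joint cumulant $\kappa_\alpha$, as
functions of the moments $\E Y^\beta$ with $0\ne\beta\le\alpha$, satisfy
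\[
 \elic(\mu_\alpha)=\elic(\kappa_\alpha)=\prod_{i=1}^s(\alpha_i+1)-1 .
\]
\item[(b)] If $n\ge3$ and all variances are positive, then $\elic(s_n)=n$.
\item[(c)] Let $a>0$. Let $\cP$ be a convex class of laws on $\R$ with finite
absolute moments of order $\max(1,a)$, containing every normal law
$N(\theta,1)$. Then
\[
 \elic\bigl(\E|Y-\E Y|^a\bigr)=
 \begin{cases}a,&\text{if $a$ is an even integer},\\
 \infty,&\text{otherwise}.\end{cases}
\]
\item[(d)] Let $h:\cY^k\to\R$ be symmetric and integrable under all products of
members of $\cP$. Put $T(P)=\int h\,dP^k$ and
$h_Q(y)=\int h(y,\cdot)\,dQ^{k-1}$. Then $\elic(T)$ is the dimension, modulo
constants, of the span of the functions $P\mapsto\E_Ph_Q$ on $\cP$, where $Q$
ranges over $\cP$.
\end{itemize}
\end{corollary}

A vector of continuous, separately elicitable coordinates is elicited by the
sum of their losses and satisfies (C). So (b) gives the conjectured value four
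for kurtosis in that formulation. In (c), the function $(y-m,\,|y-m|^a-c)$
identifies the pair consisting of the mean and the target. The mean absolute
deviation therefore has identification complexity at most two and infinite
elicitation complexity.

\subsection{Idea of the proof, and credit}
The following calculation is only motivation. Suppose that $f$ is smooth, that
its flat segments are the lines $\sigma\mapsto(t+\sigma A(t),\sigma)$, and that
$D_t^2f$ is positive definite. Differentiating
$F(t+\sigma A(t),\sigma)=F(t,0)$ gives
\[
 (\nabla_tF)(t+\sigma A(t),\sigma)
 =(I+\sigma DA)^{-\mathsf T}(\nabla_tF)(t,0).
\]
The matrix $DA$ is self-adjoint with respect to $D_t^2f$, hence diagonalizable.
So the right side is bounded as $\sigma\to\infty$. If $F$ is a polynomial, its
first derivatives are therefore constant on the lines. By induction all its
derivatives are, and $F$ is invariant along the lines.

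For a general convex $f$ the Hessian may vanish almost everywhere, and flat
pieces may overlap or jump in dimension on a dense set. Instead of
differentiating, we use $f$ to prove that the family of \emph{all} flats on
which $F$ is constant contains a nondegenerate analytic subfamily. Liouville's
theorem then finishes the proof.

The use of flat segments of the Bayes risk comes from \cite{FK21}. Passing to
supporting slopes on a transversal follows \cite{Jia}. Lemma~\ref{lem:leaf}
uses Fu's differential cycle \cite{Fu}, which exists for differences of convex
functions by Pokorn\'y and Rataj \cite{PR}; we prove the part we need. The
invariance of this cycle is a form of the method of characteristics, in the
spirit of the involutivity theorem in \cite{KS}.

\section{From convex geometry to elicitation}\label{sec:red}

If $\ell\le f$ is affine, call the convex set $\{f=\ell\}$ its \emph{contact
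set}. A nonnegative affine function on a segment that vanishes at the midpoint
vanishes identically. Hence
\begin{equation}\label{eq:contact}
 \text{a flat segment whose midpoint lies in a contact set is contained in
 that set.}
\end{equation}
Apply this to a supporting affine function at $x$. It follows that $K(x)$ is a
linear subspace, and that $f$ is affine on a neighborhood of $x$ in $x+K(x)$.

Now fix a $d$-dimensional scheme for any $T$, and an affine family $P_x\in\cP$
indexed by a nonempty open convex $U\subseteq\R^N$. Write $\Gamma(x)$ for
$\Gamma(P_x)$ and put
\[
 f(x)=\max_{r\in R}\bigl(-L(r,P_x)\bigr).
\]
This function is finite and convex, hence continuous. The set where $r$ is
optimal is the contact set of $x\mapsto-L(r,P_x)$. By \eqref{eq:contact}, a
segment is flat if and only if one report is optimal on all of it. In
particular,
\begin{equation}\label{eq:const}
 x\mapsto T(P_x)\text{ is constant on every flat segment.}
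\end{equation}

\begin{lemma}\label{lem:dim}
If the scheme is admissible, then $\dim K(x)\ge N-d$ for all $x$ in some
nonempty open subset of $U$.
\end{lemma}

\begin{proof}
Let $W$ be the interior of an $N$-simplex with vertices $x_0,\dots,x_N\in U$.
On $W$ we have $L(r,P_x)=\sum_i\lambda_i(x)L_i(r)$, where
$L_i=L(\cdot,P_{x_i})$ and the $\lambda_i$ are positive and affine.

(I) Take $r$ and $V$ for $P_x$. The $d$ affine equations $\E_{P_z}V=0$ define a
flat through $x$, and $r$ is optimal on its intersection with $U$.

(X) This is the argument of \cite[Lemma 11]{FFW}. Extend each $L_i$ by
$+\infty$ outside $R$. These functions have a common domain, so the
subdifferential sum rule holds \cite[Theorem 23.8]{Roc}. For $x\in W$ and
$r\in\Gamma(x)$ it gives $a_i\in\partial L_i(r)$ with
$\sum_i\lambda_i(x)a_i=0$. Then $r$ is optimal at every $z\in W$ satisfying the
$d$ affine equations $\sum_i\lambda_i(z)a_i=0$.

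(C) Let a selection $\gamma$ be continuous near $x$, and suppose
$\dim K(x)<N-d$. Choose a $(d+1)$-dimensional subspace that meets $K(x)$ only
at $0$. The Borsuk--Ulam theorem on a small sphere in this subspace gives
$v\ne0$ with $\gamma(x+v)=\gamma(x-v)$. Then $[x-v,x+v]$ is flat, a
contradiction.

(S) Write $R=\bigcup_jR_j$ with $R_j$ compact. The function $L(r,P_x)$ is
jointly lower semicontinuous on $R\times W$. So
$\{(r,x)\in R_j\times W:L(r,P_x)+f(x)\le0\}$ is closed in $R_j\times W$. By
compactness and uniqueness, $W\cap\Gamma^{-1}(R_j)$ is closed in $W$ and
$\Gamma$ is continuous on it. By Baire's theorem one of these sets has
nonempty interior. There the argument for (C) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:geo}]
By \eqref{eq:const}, Theorem~\ref{thm:geo} and Lemma~\ref{lem:dim}, some $x$
satisfies $N-d\le\dim K(x)\le\dim\Inv F$. This proves the second statement.

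For the first, choose $N+1$ members of $\cP$ with affinely independent vectors
$\E_P\phi$. Parametrize their positive mixtures by $x=\E_P\phi$. This gives the
lower bound. For the upper bound, let $\Pi$ be the orthogonal projection onto
$(\Inv F)^\perp$. Use the linear scheme for $\Pi\phi$ with link $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reveal}, given Theorem~\ref{thm:geo}]
Let $C(x)=\{z\in U:\Gamma(z)=\Gamma(x)\}$. These convex sets partition $U$.
Since $z\in C(x)$ exactly when $[x,z]$ is flat, $C$ has a closed graph in
$U\times U$. For each closed ball $B\subset U$ with rational center and radius,
the set $U_B=\{x:C(x)\cap B\ne\emptyset\}$ is therefore closed in $U$. Its
boundary is nowhere dense. Let $x$ avoid all these boundaries and lie in the
set given by Theorem~\ref{thm:geo}. It suffices to show $x\in\relint C(x)$, for
then $C(x)\subseteq x+K(x)$.

Choose a rational ball $B$ with $\emptyset\ne B\cap C(x)\subseteq\relint C(x)$.
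Then $U_B$ contains a closed ball $B_0$ centered at $x$. For small
$\varepsilon>0$, the correspondence
\[
 x'\mapsto\{x+\varepsilon(x-z):z\in C(x')\cap B\}
\]
maps $B_0$ into itself. It has a closed graph and nonempty convex values.
Kakutani's theorem gives $x'$ and $z\in C(x')\cap B$ with
$x=(x'+\varepsilon z)/(1+\varepsilon)$. Thus $x\in C(x')$, so $C(x')=C(x)$ and
$z\in\relint C(x)$. Hence $x\in\relint C(x)$.
\end{proof}

\section{Three lemmas}\label{sec:lemmas}

From now on, \emph{definable} means definable with parameters in
$\R_{\rm an}$. This is the o-minimal structure generated by semialgebraic sets
and by restrictions of analytic functions to compact boxes in their domains. If
$F$ is a polynomial, one may read ``semialgebraic'' throughout. We use the
following standard facts \cite{vdD,DM94,DM96}.
\begin{itemize}
\item Sets described by first-order formulas in definable sets are definable. A
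definable surjection has a definable section.
\item A definable set is a finite disjoint union of definable embedded analytic
manifolds, called cells. They can be chosen so that a given definable map is
analytic on each. The dimension of the set is the largest dimension of a cell.
\item A nonempty definable set $X$ satisfies
$\dim(\overline X\setminus X)<\dim X$.
\item If a definable map has $i$-dimensional fibers over a $j$-dimensional
definable set, then the preimage of that set has dimension $i+j$.
\end{itemize}
The convex functions below are \emph{not} assumed to be definable.

For a submanifold $S$ of a Euclidean space $E$ and a point $u\in S$, let
$\nu_u\subseteq E$ be the normal space at $u$. Let $\pi_u$ be the orthogonal
projection onto $\nu_u$.

\begin{lemma}[Gradients propagate along normal spaces]\label{lem:leaf}
Let $E$ be a Euclidean space of dimension $m\ge1$, and let $\Omega\subseteq E$
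be nonempty and open. Let $q=c_1-c_0$, with $c_0,c_1$ convex and Lipschitz on
$E$. Let $p\mapsto D(p)\subseteq E$ be a correspondence on $E$ with closed
graph and nonempty, convex, uniformly bounded values. Suppose that
$\nabla q(p)\in D(p)$ for almost every $p\in\Omega$. Then there are a definable
analytic submanifold $S\subseteq E$ and a nonempty set $S^*\subseteq S$ with
the following properties.
\begin{itemize}
\item[(a)] $S^*$ lies in no definable set of dimension less than $\dim S$.
\item[(b)] For each $u\in S^*$ there are $p\in\Omega$ and a connected component
$O$ of $\Omega\cap(p+\nu_u)$ such that $u\in D(p')$ for all
$p'\in\overline O$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: a limit of gradient graphs.} Let a subscript $\varepsilon$ denote
convolution with a nonnegative mollifier supported in the $\varepsilon$-ball.
Put $c=c_0+c_1$, $Q=\nabla^2q_\varepsilon$ and $C=\nabla^2c_\varepsilon$. Then
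$-C\preceq Q\preceq C$. With $J=(I+C)^{-1/2}$, the matrix $J(I+iQ)J$ has norm
at most $2$. Hence
\[
 \sqrt{\det(I+Q^2)}=|\det(I+iQ)|\le2^m\det(I+C).
\]
The left side is the area element of the graph of $\nabla q_\varepsilon$. The
last determinant is the Jacobian of the injective map
$p\mapsto p+\nabla c_\varepsilon(p)$, and $\nabla c_\varepsilon$ is uniformly
bounded. So the graphs have uniformly bounded area over each bounded set.

Integration over these graphs therefore converges weak-$*$, along a sequence
$\varepsilon\to0$, to a functional $\tau$ on continuous compactly supported
$m$-forms on $\Omega\times E$. This functional is given by a vector-valued
Radon measure. Use coordinates $(p,u)$ on $\Omega\times E$ and put
$\omega=\sum_idp_i\wedge du_i$. For smooth compactly supported forms
$\beta,\beta'$ of the appropriate degrees,
\begin{equation}\label{eq:cycle}
 \tau(d\beta)=0,\qquad\tau(\omega\wedge\beta')=0 .
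\end{equation}
Indeed, both identities hold for each graph, by Stokes' theorem and by symmetry
of $Q$.

Let $\Lambda\subseteq\Omega\times E$ be the support of $\tau$. If $\chi$ is a
cutoff equal to $1$ on a large ball and $\varphi\in C_c(\Omega)$, then
$\tau(\varphi(p)\chi(u)\,dp_1\wedge\dots\wedge dp_m)=\int\varphi$. So
$\Lambda\ne\emptyset$.

Also, $\Lambda$ lies in the graph of $D$. To see this, fix $p\in\Omega$ and
$\eta>0$. For $p'$ near $p$, the set $D(p')$ lies in the closed
$\eta$-neighborhood of $D(p)$. That neighborhood is convex. So it contains the
averages $\nabla q_\varepsilon(p')$ when $p'$ is near $p$ and $\varepsilon$ is
small.

\emph{Step 2: invariance.} Let $H=H(u)$ be smooth and vanish on $\Lambda$. Let
$X=\sum_i(\partial_iH)\,\partial/\partial p_i$, so that $\iota_X\omega=dH$. Let
$\gamma$ be a smooth compactly supported $m$-form on $\Omega\times E$. On a
symplectic vector space of dimension $2m$, wedging with $\omega$ is an
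isomorphism from $(m-1)$-forms to $(m+1)$-forms. Thus
$d\gamma=\omega\wedge\beta$ with $\beta$ smooth and compactly supported.
Cartan's formula gives
\[
 \mathcal L_X\gamma
 =d\iota_X\gamma+dH\wedge\beta+\omega\wedge\iota_X\beta
 =d(\iota_X\gamma+H\beta)-H\,d\beta+\omega\wedge\iota_X\beta .
\]
Since $\tau$ is a measure and $H$ vanishes on its support,
$\tau(H\,d\beta)=0$. With \eqref{eq:cycle}, this gives
$\tau(\mathcal L_X\gamma)=0$.

The flow of $X$ is $\Phi_\theta(p,u)=(p+\theta\nabla H(u),u)$. Suppose that
$(p,u)\in\Lambda$ and $[p,p+\nabla H(u)]\subset\Omega$. Take $\gamma$ supported
arbitrarily near $(p,u)$ with $\tau(\gamma)\ne0$. For $0\le\theta\le1$ the form
$\Phi_{-\theta}^*\gamma$ is supported in $\Omega\times E$, and
$\tau(\Phi_{-\theta}^*\gamma)$ has zero derivative in $\theta$. Therefore
\begin{equation}\label{eq:flow}
 (p+\nabla H(u),\,u)\in\Lambda .
\end{equation}

\emph{Step 3: the manifold.} Let $\Lambda'$ be the projection of $\Lambda$ to
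the $u$-coordinate. Choose a definable set $S_0\supseteq\Lambda'$ of least
dimension $j$, and decompose it into cells. Let $S_1$ be the closure of the
union of the cells of dimension less than $j$ and of the sets
$\overline\Sigma\setminus\Sigma$, over all cells $\Sigma$. Then $\dim S_1<j$.
The set $S=S_0\setminus S_1$ is a $j$-dimensional analytic manifold, and $S_0$
coincides with $S$ near each point of $S$. Put $S^*=\Lambda'\cap S$. Since
$\Lambda'\subseteq S^*\cup S_1$, minimality of $j$ gives $S^*\ne\emptyset$ and
(a).

Let $u\in S^*$, and choose $p$ with $(p,u)\in\Lambda$. For each $\xi\in\nu_u$
there is a smooth $H$ that vanishes on $S_0$ and has $\nabla H(u)=\xi$: take a
combination of local equations of $S$, multiplied by a cutoff. By
\eqref{eq:flow}, the property $(p',u)\in\Lambda$ propagates along every segment
in $\Omega\cap(p+\nu_u)$. It therefore holds on the component $O$ containing
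$p$. Since the graph of $D$ is closed and contains $\Lambda$, (b) follows.
\end{proof}

\begin{lemma}[A nondegenerate analytic family]\label{lem:section}
Let $S^*\subseteq S\subseteq E$ be as in Lemma~\ref{lem:leaf}, with $j=\dim S$
and $m=\dim E$. Let $Z\subseteq S\times E\times\R^b$ be definable. Suppose that
for each $u\in S^*$ the set $\{\pi_ut:(u,t,w)\in Z\text{ for some }w\}$ has
nonempty interior in $\nu_u$. Then there is an analytic map
\[
 (\alpha,\beta)\mapsto\bigl(u(\alpha),\,t(\alpha,\beta),\,
 w(\alpha,\beta)\bigr)\in Z,
\]
defined near $0\in\R^j\times\R^{m-j}$, such that the square matrix
$[\,\partial_\alpha u\ \ \partial_\beta t\,]$ is invertible at $0$.
\end{lemma}

\begin{proof}
The normal bundle $\{(u,n):u\in S,\ n\in\nu_u\}$ is a definable analytic
manifold of dimension $m$. Let $Z'$ be the image of $Z$ in it under
$(u,t,w)\mapsto(u,\pi_ut)$. The set of $u$ over which the fiber of $Z'$ has
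dimension $m-j$ is definable and contains $S^*$. So this set has dimension $j$,
and $\dim Z'=m$.

Choose a definable section $Z'\to Z$. It is analytic on some $m$-dimensional
cell, and that cell is open in the normal bundle. Near a point of the cell,
take analytic coordinates $(\alpha,\beta)\mapsto(u(\alpha),n(\alpha,\beta))$
with $n$ affine in $\beta$, and compose them with the section. The columns of
$\partial_\alpha u(0)$ span the tangent space of $S$. Since
$\pi_{u(0)}t(0,\beta)=n(0,\beta)$, the columns of $\partial_\beta t(0)$ project
to a basis of the normal space.
\end{proof}

For a continuous convex function $g$ on a closed ball $B\subset\R^m$, put
\begin{equation}\label{eq:M}
 M(p)=\argmax_{t\in B}\,\bigl(p\cdot t-g(t)\bigr),\qquad
 \Omega=\{p\in\R^m:M(p)\subset\inte B\}.
\end{equation}
The correspondence $M$ has a closed graph and nonempty compact convex values.
Hence $\Omega$ is open. The next lemma is what allows $g$ to have both kinks
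and flat pieces.

\begin{lemma}[Covering]\label{lem:cover}
Let $E\subseteq\R^m$ be a linear subspace with orthogonal projection $\pi$. Let
$O$ be a connected component of a nonempty set $\Omega\cap(p_0+E)$. If a
definable set $X\subseteq E$ contains $\pi M(p)$ for every $p\in\overline O$,
then $X$ has nonempty interior in $E$.
\end{lemma}

\begin{proof}
The case $E=\{0\}$ is trivial. Otherwise, subtract a linear function from $g$
so that $O\subseteq E$. On $E$, put $c(\xi)=\max_{t\in B}(\xi\cdot t-g(t))$.
This function is convex and Lipschitz, and every element of $\pi M(\xi)$ is a
subgradient at $\xi$. Apply Lemma~\ref{lem:leaf} in $E$ with $q=c$, $D=\pi M$
and the open set $O$. We obtain $S^*\subseteq S\subseteq E$.

\emph{Claim.} For every $u\in S^*$ and $e\in\nu_u$, there are $v\in E$ and
$\lambda_0>0$ such that $\pi_uv=e$ and $u+[0,\lambda_0]v\subseteq X$.

By Lemma~\ref{lem:leaf}(b), there are $\xi_0$ and a component $O'\ni\xi_0$ of
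$O\cap(\xi_0+\nu_u)$ such that $u\in\pi M(\xi)$ for all $\xi\in\overline{O'}$.
In particular $u\in X$, which settles the case $e=0$. Assume $e\ne0$.

Choose $t\in M(\xi_0)$ with $\pi t=u$. Then $t\in\inte B$. On
$B\cap\pi^{-1}(u)$, each $\xi\in E$ acts as a constant, so $t$ minimizes $g$
there. Since $M(\xi)$ meets this set for $\xi\in\overline{O'}$, we get
\begin{equation}\label{eq:t}
 t\in M(\xi)\qquad\text{for all }\xi\in\overline{O'} .
\end{equation}
Put $\Delta(z)=g(z)-g(t)-\xi_0\cdot(z-t)$. Since $\xi_0\in\Omega$, this
function is positive on $\partial B$. Define
\[
 Q=\{\eta\in\nu_u:\ \eta\cdot(z-t)\le\Delta(z)\text{ for all }z\in\partial B\}.
\]
This set contains $0$, and it is compact because $t\in\inte B$.

We show that $\xi_0+Q\subseteq\overline{O'}$. Let $\eta\in Q$, and suppose that
the path $\xi_0+\theta\eta$ first leaves $O'$ at some $\theta<1$. At this
$\theta$, \eqref{eq:t} gives $t\in M(\xi_0+\theta\eta)$. For $z\in\partial B$,
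\[
 \Delta(z)-\theta\eta\cdot(z-t)\ge(1-\theta)\Delta(z)>0,
\]
so $z\notin M(\xi_0+\theta\eta)$. Thus the closed segment from $\xi_0$ to
$\xi_0+\theta\eta$ lies in $\Omega$. Being connected, it lies in $O$, and then
in $O'$. This is a contradiction.

Now let $\eta$ maximize $e\cdot\eta$ over $Q$. John's multiplier rule for a
compact family of inequality constraints \cite{John} gives finitely many
$z_i\in\partial B$ with $\eta\cdot(z_i-t)=\Delta(z_i)$, and multipliers
$a_0,a_i\ge0$, not all zero, such that
\[
 a_0e=\sum_{i\ge1}a_i\,\pi_u\pi(z_i-t).
\]
If $a_0=0$, pairing with $\eta$ gives $\sum_{i\ge1}a_i\Delta(z_i)=0$, which is
impossible. So take $a_0=1$. By \eqref{eq:t}, $t\in M(\xi_0+\eta)$. The
equalities $\eta\cdot(z_i-t)=\Delta(z_i)$ put each $z_i$ in the same convex
set. Hence $t+\lambda\sum_{i\ge1}a_i(z_i-t)\in M(\xi_0+\eta)$ for small
$\lambda\ge0$. Since $\xi_0+\eta\in\overline O$, the vector
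$v=\pi\sum_{i\ge1}a_i(z_i-t)$ proves the claim.

Apply Lemma~\ref{lem:section} to the definable set
\[
 Z=\{(u,v,\lambda_0)\in S\times E\times(0,\infty):
 u+[0,\lambda_0]v\subseteq X\}.
\]
It gives analytic maps $u(\alpha)$, $v(\alpha,\beta)$ and
$\lambda_0(\alpha,\beta)$. For a small fixed $\lambda>0$, the map
$(\alpha,\beta)\mapsto u(\alpha)+\lambda v(\alpha,\beta)$ sends a neighborhood
of $0$ into $X$. Its Jacobian at $0$ is
\[
 \lambda^{\dim E-\dim S}\,
 \det[\,\partial_\alpha u+\lambda\partial_\alpha v\ \ \ \partial_\beta v\,],
\]
which is nonzero for small $\lambda>0$. So $X$ has nonempty interior.
\end{proof}

\section{Proof of Theorem~\ref{thm:geo}}

\paragraph{Step 1: the generic set.}
For a nonempty $I\subseteq\{1,\dots,N\}$, write points of $\R^N$ as
$(t,\sigma)$, where $\sigma$ collects the coordinates in $I$. For an integer
$j\ge1$, put $\delta_j=1/(4j^2)$. Let $G_{I,j}$ be the set of $x$ such that the
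open ball of radius $1/j$ about $x$ lies in $U$, and $f$ is affine on a disc
\[
 \{x+(A\sigma,\sigma):|\sigma|\le\delta_j\}
\]
for some matrix $A$ with operator norm $\|A\|\le j$. By compactness of the set
of such matrices and continuity of $f$, each $G_{I,j}$ is closed. So
$G=U\setminus\bigcup_{I,j}\partial G_{I,j}$ is a dense $G_\delta$ subset of
$U$.

Fix a point of $G$ and translate it to $0$. Put $k=\dim K(0)$, and suppose for
a contradiction that $K(0)\not\subseteq\Inv F$. Then $k\ge1$. Also $k<N$, since
otherwise $F$ is constant near $0$, hence everywhere. Put $m=N-k$.

Choose $I$ with $|I|=k$ such that
$K(0)=\{(A_0\sigma,\sigma):\sigma\in\R^k\}$ for some matrix $A_0$. For large
$j$ we have $0\in G_{I,j}$, and therefore $0\in\inte G_{I,j}$. Fix such a $j$
and put $\delta=\delta_j$. Choose a unit vector $e\in\R^k$ with
$(A_0e,e)\notin\Inv F$. Choose a closed ball $\cA$ of matrices centered at
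$A_0$ such that
\begin{equation}\label{eq:notinv}
 (Ae,e)\notin\Inv F\qquad\text{for all }A\in\cA .
\end{equation}

Let $B\subset\R^m$ be a closed ball centered at $0$, of radius at most
$\delta$, with $B\times\{0\}\subseteq G_{I,j}$. Call $(t,A)$ a \emph{flat pair}
if $t\in B$, $\|A\|\le j$, and $f$ is affine on the disc
$\{(t+A\sigma,\sigma):|\sigma|\le\delta\}$. Every $t\in B$ belongs to a flat
pair. The flat pairs form a compact set, and $(0,A_0)$ is the only one with
$t=0$. After shrinking $B$, every flat pair therefore has $A\in\cA$.

\paragraph{Step 2: slopes on the transversal.}
Put $g(t)=f(t,0)$, and define $M$ and $\Omega$ by \eqref{eq:M}.

We check that $\Omega\ne\emptyset$. Suppose that finitely many
$z_i\in\partial B$ and weights $\lambda_i>0$ satisfy $\sum\lambda_i=1$,
$\sum\lambda_iz_i=0$ and $\sum\lambda_ig(z_i)\le g(0)$. Then all $z_i$ lie in
the contact set of a supporting affine function of $g$ at $0$. That set
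contains $\pm\varepsilon z_1$ for small $\varepsilon$. So $(z_1,0)\in K(0)$,
which is false. Hence the compact set $\conv\{(z,g(z)):z\in\partial B\}$ is
disjoint from the ray $\{0\}\times(-\infty,g(0)]$. A strictly separating
hyperplane is not vertical, because $0\in\conv\partial B$. Its slope $p$
satisfies $g(z)-p\cdot z>g(0)$ on $\partial B$. Thus $p\in\Omega$.

Let $B'\subset\R^m$ be the closed ball of radius $(j+1)\delta$ about $0$. Then
$B'\times\{\delta e\}\subset U$, since $(j+2)\delta<1/j$. For $p\in\R^m$,
define
\[
 c_0(p)=\max_{t\in B}\bigl(p\cdot t-f(t,0)\bigr),\qquad
 c_1(p)=\max_{t\in B'}\bigl(p\cdot t-f(t,\delta e)\bigr),\qquad
 q=\frac{c_1-c_0}{\delta},
\]
\[
 \cA(p)=\conv\{A:(t,A)\text{ is a flat pair for some }t\in M(p)\},\qquad
 D(p)=\{Ae:A\in\cA(p)\}.
\]
The functions $c_0,c_1$ are convex and Lipschitz. The sets
$\cA(p)\subseteq\cA$ are nonempty and convex. By compactness and
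Carath\'eodory's theorem, $\cA(\cdot)$ and $D$ have closed graphs.

For $p\in\Omega$, the concave function $p\cdot t-g(t)$ has a maximizer over $B$
that lies in $\inte B$, and this is a global maximizer. So
$p\cdot t-c_0(p)\le f(t,0)$ whenever $(t,0)\in U$. By continuity this also
holds for $p\in\overline\Omega$. By the Hahn--Banach theorem, the left side
extends to an affine minorant
\[
 \ell_p(t,\sigma)=p\cdot t+b\cdot\sigma-c_0(p)
\]
of $f$ on $U$. Its contact set $C_p$ contains $M(p)\times\{0\}$. By
\eqref{eq:contact}, $C_p$ also contains the disc of every flat pair $(t,A)$
with $t\in M(p)$. We draw two conclusions.

First, $F$ is constant on the convex set $C_p$. By analyticity it is constant
on the affine hull of $C_p$. For $A\in\cA(p)$, all vectors $(A\sigma,\sigma)$
are parallel to that affine hull. Thus
\begin{equation}\label{eq:flats}
 F(t+A\sigma,\sigma)=F(t,0)\qquad
 (p\in\overline\Omega,\ t\in M(p),\ A\in\cA(p),\ \sigma\in\R^k).
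\end{equation}

Second, let $c_0$ and $c_1$ be differentiable at $p\in\Omega$, as holds almost
everywhere. Take a flat pair $(t,A)$ with $t\in M(p)$. Then $\nabla c_0(p)=t$.
Since $(t+\delta Ae,\delta e)\in C_p$, the point $t+\delta Ae\in B'$ attains
the maximum defining $c_1(p)$. So $\nabla c_1(p)=t+\delta Ae$, and
$\nabla q(p)=Ae\in D(p)$.

\paragraph{Step 3: an analytic family of flats.}
Apply Lemma~\ref{lem:leaf} to $q$, $D$ and $\Omega$, obtaining
$S^*\subseteq S\subseteq\R^m$. Put
\[
 Z=\bigl\{(u,t,A)\in S\times B\times\cA:\ Ae=u,\ \
 F(t+A\sigma,\sigma)=F(t,0)\text{ for all }|\sigma|\le1\bigr\}.
\]
This set is definable, since it involves $F$ only on a compact set.

Fix $u\in S^*$, and let $O$ be the component in Lemma~\ref{lem:leaf}(b). For
each $p\in\overline O$ there is $A\in\cA(p)$ with $Ae=u$. By \eqref{eq:flats},
$(u,t,A)\in Z$ for every $t\in M(p)$. So the definable set
$\{\pi_ut:(u,t,A)\in Z\text{ for some }A\}$ contains $\pi_uM(p)$ for all
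$p\in\overline O$. By Lemma~\ref{lem:cover} with $E=\nu_u$, it has nonempty
interior in $\nu_u$.

Lemma~\ref{lem:section} now gives analytic maps $u(\alpha)$, $t(\alpha,\beta)$,
$A(\alpha,\beta)$ with $(u,t,A)\in Z$ and with
$[\,\partial_\alpha u\ \ \partial_\beta t\,]$ invertible at $0$. Extend them
holomorphically to a neighborhood of a small closed polydisc about $0$. By the
identity theorem, on this polydisc
\begin{equation}\label{eq:complex}
 A(\alpha,\beta)e=u(\alpha),\qquad
 F\bigl(t(\alpha,\beta)+A(\alpha,\beta)\sigma,\ \sigma\bigr)
 =F\bigl(t(\alpha,\beta),0\bigr)\quad\text{for all }\sigma\in\C^k .
\end{equation}

\paragraph{Step 4: the flats cover a tube at infinity.}
For small complex arguments, define
\[
 \Theta(\alpha,\beta;\varepsilon,\sigma)
 =t(\varepsilon\alpha,\beta)+A(\varepsilon\alpha,\beta)\sigma
  +\frac{u(\varepsilon\alpha)-u(0)}{\varepsilon}.
\]
The singularity at $\varepsilon=0$ is removable, and
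\[
 \Theta(\alpha,\beta;0,0)=t(0,\beta)+\partial_\alpha u(0)\,\alpha .
\]
So the derivative of $\Theta$ in $(\alpha,\beta)$ at the origin is the
invertible matrix $[\,\partial_\alpha u\ \ \partial_\beta t\,]$. Apply the
holomorphic implicit function theorem. There are $\varepsilon_0\in(0,1)$ and a
neighborhood $W\subseteq\C^N$ of $(t(0,0),0)$ such that, for all
$(w,\sigma)\in W$ and $|\varepsilon|<\varepsilon_0$, the equation
$\Theta(\alpha,\beta;\varepsilon,\sigma)=w$ has a solution $(\alpha,\beta)$ in
the polydisc.

Put $v=(u(0),e)=(A(0,0)e,e)\in\R^N$. Let $\varepsilon\ne0$, take such a
solution, and evaluate $t$ and $A$ at $(\varepsilon\alpha,\beta)$. Since
$Ae=u(\varepsilon\alpha)$, the equation $\Theta=w$ says that
\[
 (w,\sigma)+\frac v\varepsilon
 =\Bigl(t+A\bigl(\sigma+\tfrac e\varepsilon\bigr),\
 \sigma+\tfrac e\varepsilon\Bigr).
\]
By \eqref{eq:complex}, the value of $F$ at this point is $F(t,0)$, which is
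bounded on the polydisc. Hence, for each $x\in W$, the entire function
$s\mapsto F(x+sv)$ is bounded on $|s|>1/\varepsilon_0$. By Liouville's theorem
it is constant. So $\partial_vF=0$ on $W$, and therefore everywhere. Since
$A(0,0)\in\cA$, this contradicts \eqref{eq:notinv}. \qed

\section{Proof of Corollary~\ref{cor:ex}}

\paragraph{(a)}
Both targets are polynomials in the $\prod_i(\alpha_i+1)-1$ variables
$x_\beta=\E Y^\beta$, $0\ne\beta\le\alpha$. By Theorem~\ref{thm:main}, it
suffices to show that neither has a nonzero invariant direction $v$.

Work in the ring $\R[z_1,\dots,z_s]/(z_1^{\alpha_1+1},\dots,z_s^{\alpha_s+1})$,
and let $[z^\alpha]$ extract the coefficient of $z^\alpha$. The pairing
$(W,W')\mapsto[z^\alpha]WW'$ is nondegenerate. Put
$G=1+\sum x_\beta z^\beta/\beta!$ and $W=\sum v_\beta z^\beta/\beta!$. Let $m$
and $h$ be the vectors of first-order coordinates of $x$ and $v$. Then
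$\kappa_\alpha=\alpha!\,[z^\alpha]\log G$ and
$\mu_\alpha=\alpha!\,[z^\alpha]e^{-m\cdot z}G$. So
\[
 \partial_v\kappa_\alpha=\alpha!\,[z^\alpha]\,WG^{-1},\qquad
 \partial_v\mu_\alpha
 =\alpha!\,[z^\alpha]\,e^{-m\cdot z}\bigl(W-(h\cdot z)G\bigr).
\]
As $x$ varies, $G^{-1}$ runs through all elements with constant term $1$. These
span the ring, so $\partial_v\kappa_\alpha\equiv0$ forces $W=0$.

If $|\alpha|=2$, then $\mu_\alpha=\kappa_\alpha$. If $|\alpha|\ge3$, the
coefficient of $x_{\alpha-e_i}$ in $\partial_v\mu_\alpha$ is $-\alpha_ih_i$. So
$\partial_v\mu_\alpha\equiv0$ forces $h=0$. The elements $e^{-m\cdot z}$ also
span the ring, and again $W=0$.

\paragraph{(b)}
The first $n$ raw moments give the upper bound. For the lower bound we adapt
the reduction in \cite{Jia}. Take an affine family parametrized by these
moments. Since $\partial s_n/\partial x_n>0$, there is an open ball $U$ in its
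domain on which $s_n^2\notin\{0,(n-1)^2\}$. Given an admissible scheme, define
$f$ on $U$ as in Section~\ref{sec:red}.

On a flat segment with direction $v$, the target has a constant value $c$, by
\eqref{eq:const}. So
\[
 \mu_n(x+\theta v)^2=c^2\,\mu_2(x+\theta v)^n
\]
as polynomials in $\theta$. The coefficients of $\theta^{2n}$ give
$(n-1)^2v_1^{2n}=(-1)^nc^2v_1^{2n}$, so $v_1=0$. Then $\mu_n$ and $\mu_2$ are
affine in $\theta$. Since $n\ge3$ and $c\ne0$, comparing degrees shows that
both are constant. Thus Theorem~\ref{thm:geo} applies with $F=\mu_n$. By the
proof of (a), it gives $K(x)=\{0\}$ on a dense set. Lemma~\ref{lem:dim} then
gives $d\ge n$.

\paragraph{(c)}
The $i$th moment of $N(\theta,1)$ is a monic polynomial of degree $i$ in
$\theta$. So the range of the first $n$ moments has nonempty interior for every
$n$, and (a) covers even integers $a$.

Suppose that $a$ is not an even integer. Let $G$ be the convolution of $|y|^a$
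with the standard normal density. It is even and entire. Take distinct
$\theta_0,\dots,\theta_N$. On the mixtures $\sum\lambda_iN(\theta_i,1)$, the
target equals
\[
 F(\lambda)=\sum_i\lambda_iG(m-\theta_i),\qquad m=\sum_i\lambda_i\theta_i .
\]
This function is entire on the $N$-dimensional hyperplane $\sum\lambda_i=1$.

Let $v\in\Inv F$ satisfy $\sum v_i\theta_i=0$. Then $\sum v_iG(m-\theta_i)=0$
for all real $m$. Gaussian convolution is injective on tempered distributions,
so $\sum v_i|y-\theta_i|^a\equiv0$. Since $|y|^a$ is not $C^\infty$ at $0$,
every $v_i$ vanishes. Hence $\dim\Inv F\le1$. Theorem~\ref{thm:main} gives
$d\ge N-1$, and $N$ is arbitrary.

\paragraph{(d)}
By Fubini's theorem, $h_Q$ is defined almost everywhere and integrable under
each $P\in\cP$. Set it to zero where it is undefined. On finite mixtures, $T$
is a polynomial in the weights. Its derivative at $Q$ in the direction $P'-P$
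is $k(\E_{P'}h_Q-\E_Ph_Q)$.

Let $Q_1,\dots,Q_\rho$ give functions that are independent modulo constants,
and put $\phi=(h_{Q_1},\dots,h_{Q_\rho})$. Choose $P_0,\dots,P_N\in\cP$,
including all the $Q_i$, whose vectors $\E_P\phi$ affinely span $\R^\rho$. Let
$F$ be $T$ as a polynomial in their mixture weights. If $v\in\Inv F$, then
evaluating $\partial_vF$ at each $Q_i$ gives $\sum_lv_l\E_{P_l}\phi=0$. These
are $\rho$ independent conditions on $\{\sum v_l=0\}$. So $\ess F\ge\rho$, and
Theorem~\ref{thm:main} gives $d\ge\rho$.

Conversely, suppose that these $\rho$ functions form a basis modulo constants.
If $\E_P\phi=\E_{P'}\phi$, then $T$ has zero derivative along $[P,P']$. So $T$
is a function of $\E_P\phi$, which gives a linear scheme of dimension $\rho$.
\qed

\section{Limits of the theorem}

The hypothesis that $F$ is entire cannot be weakened to analyticity on $U$,
even for rational functions. If $\phi_2>0$, the ratio $\E\phi_1/\E\phi_2$
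depends on two linear forms. Yet it is the unique minimizer for the
one-dimensional convex loss $r^2\phi_2(y)-2r\phi_1(y)$. We do not give a
formula for general rational functions.

Uniqueness cannot be dropped from (S). Let $\phi$ be bounded. Take a strictly
convex Lipschitz function $h$ on a large compact interval whose right
derivative jumps on a dense set. The closure $C$ of the range of this
derivative is compact and totally disconnected. Hence $C^N$ is homeomorphic to
a compact subset of $\R$. With $h^*$ the convex conjugate, the loss
$\sum_i\bigl(h^*(r_i)-r_i\phi_i(y)\bigr)$ is continuous in $r\in C^N$. Its
expectation is minimized exactly when $r_i\in\partial h(\E\phi_i)$ for all $i$.
By strict convexity, every minimizer determines $\E\phi$. So a continuous
one-dimensional loss with ties can elicit any function of $\E\phi$.

\end{document}
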